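\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Mbargn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathsf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question $\star$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the fibres of compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

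\begin{document}

\begin{abstract}
We prove that there is a compactified universal Jacobian over $\Mbargn$ with a geometric fibre that is induced by no numerical polarisation if and only if $g\geq2$, $n\geq1$ and $2g+n\geq10$. It can be chosen to be fine if and only if, in addition, $(g,n)\neq(4,2),(5,1)$. Fava solved this problem for fine compactifications and for a restricted class of polarisations. We remove both restrictions, and the answer changes.

We also find all $(g,n)$ for which a fine compactified universal Jacobian with classical fibres is necessarily classical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compactified universal Jacobians over the moduli stack $\Mbargn$ of stable pointed curves have been classified by Fava \cite{Fav} in the fine case, and by Fava, Pagani and Viviani \cite{FPV26} in general. We use this classification to settle the following question, which goes back, in the fine case, to Pagani and Tommasi \cite[Section~10]{PT24}.

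\begin{question}
For which $(g,n)$ does some compactified universal Jacobian have a non-classical geometric fibre?
\end{question}

As in \cite{Viv23,FPV24}, a compactified Jacobian of a nodal curve is \emph{classical} if it is defined by a numerical polarisation in the manner of Oda and Seshadri \cite{OS}. We call a compactified universal Jacobian \emph{fibrewise classical} if all its geometric fibres are classical. It is \emph{classical} if it is defined by a single polarisation on the universal curve, as in the constructions of Kass--Pagani \cite{KP} and Melo \cite{Mel}.

The first non-classical compactified universal Jacobians were found in genus one \cite{PT22}. They are now known to exist exactly when $g,n\geq1$ and $2g+n\geq8$, by \cite[Theorem~3.9]{Fav} and \cite{FPV26}, and to be exactly those that are not projective over $\Mbargn$, by \cite[Theorem~A]{Viv26}.

The closest earlier result on the fibres is \cite[Theorem~B]{Fav}. There, a fine compactified universal Jacobian is called \emph{semi-classical} if each fibre is defined by a polarisation that is compatible with all morphisms of stable graphs. This means that the polarisation takes equal values on biconnected subcurves of the same topological type. Fava's theorem says that non-semi-classical examples exist exactly for $g=2$, $n\geq6$, for $g=3$, $n\geq2$, and for $g\geq4$, $n\geq1$. We have
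\[
\text{classical}\ \Longrightarrow\ \text{semi-classical}\ \Longrightarrow\ \text{fibrewise classical},
\]
and the second implication cannot be reversed. Fava's genus two example does have a non-classical fibre, but we shall see that his examples for $g\geq3$ \cite[Examples~3.16 and~3.17]{Fav} are fibrewise classical. Our main result answers Question~$\star$ with no condition on the polarisations, and without assuming fineness.

\begin{maintheorem}\label{thmA}
Let $2g-2+n>0$, and fix any degree.
\begin{enumerate}
\item[1.] There is a compactified universal Jacobian of type $(g,n)$ with a non-classical geometric fibre if and only if
\[
g\geq2,\qquad n\geq1,\qquad 2g+n\geq10.
\]
\item[2.] There is a fine one if and only if, moreover, $(g,n)\neq(4,2),(5,1)$.
\end{enumerate}
\end{maintheorem}

The least number of markings needed for each phenomenon is therefore as follows.
\[
\begin{array}{l|ccccc}
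\hfill g&2&3&4&5&\geq6\\ \hline
\text{fine and not semi-classical \cite{Fav}}&6&2&1&1&1\\
\text{with a non-classical fibre}&6&4&2&1&1\\
\text{fine, with a non-classical fibre}&6&4&3&2&1
\end{array}
\]
Thus the conclusion of Fava's theorem can be strengthened from ``not semi-classical'' to ``has a non-classical fibre'' for all pairs in his range except $(3,2)$, $(3,3)$, $(4,1)$, $(4,2)$ and $(5,1)$. For these five the stronger statement is false. The fine case of Theorem~\ref{thmA} was known for $g=1$ by \cite{PT22}, and for $g=2$ by \cite[Example~3.10]{Fav} and a computer calculation of Wells \cite[Remark~3.11]{Fav}. Our proof of Theorem~\ref{thmA} uses no computer.

Our second result says when classicality can be tested on the fibres.

\begin{maintheorem}\label{thmB}
Let $2g-2+n>0$, and fix any degree. There is a non-classical fine compactified universal Jacobian of type $(g,n)$ that is
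\begin{enumerate}
\item[1.] fibrewise classical, if and only if $g\geq1$, $n\geq1$ and $2g+n\geq8$;
\item[2.] semi-classical, if and only if $g\geq1$, $n\geq3$ and $2g+n\geq8$.
\end{enumerate}
\end{maintheorem}

For $g\leq2$ this is contained in \cite{PT22} and \cite[Example~3.12, Corollary~3.14]{Fav}. In view of \cite{Viv26}, Part~1 shows that whenever there is a compactified universal Jacobian that is not projective over $\Mbargn$, there is one all of whose geometric fibres are projective.

Section~\ref{sec2} develops the combinatorial tools. Section~\ref{sec3} gives the examples, shows that they are minimal, and proves both theorems.

\section{Stability conditions for graphs}\label{sec2}

\subsection{Graphs}
Graphs are finite and connected, and may have multiple edges. We identify a subset $Y$ of the vertex set $V$ with the subgraph it induces. We call $Y$ \emph{biconnected} if $Y$ and $Y^\cc$ are nonempty and connected. We call it \emph{cyclic} if it contains a cycle (a double edge counts), and \emph{acyclic} otherwise. The indicator function of $Y$ is $\one_Y$, and for $\psi\colon V\to\RR$ we put $\psi(Y)=\sum_{v\in Y}\psi(v)$.

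Let $\Gamma$ be a stable graph of type $(g,n)$, and put
\[N=2g-2.\]
The \emph{type} of a biconnected set $Y$ is the triple $(e,k,A)$, where $e$ is the number of edges leaving $Y$, $A\subseteq[n]$ is its set of markings, and
\[
k=k(Y)=\sum_{v\in Y}\bigl(2g(v)-2+\mathrm{val}(v)\bigr).
\]
Markings do not count towards the valence. If $Y$ has genus $h$ then $k=2h-2+e$, so the type is equivalent to the triple $(e,h,A)$ of \cite{Fav}.

We call a stable graph \emph{trivalent} if it has no bridges, all its vertices have genus $0$, and each vertex is either unmarked of valence $3$, or has valence $2$ and one marking. In such a graph $k(Y)$ counts the unmarked vertices of $Y$, and
\begin{equation}\label{twoedges}
\text{at least two edges leave every nonempty proper subset of }V.
\end{equation}
For $g\geq2$ it follows that every cycle has at least two unmarked vertices. A biconnected set is acyclic if and only if $e=k+2$. Since $e\leq N-k+2$, it is cyclic whenever $2k>N$. We write $o_i$ for the vertex with marking $i$, and $o=o_1$.

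\begin{lemma}\label{middle}
Suppose that a stable graph has a biconnected set $Y_0$ of type $(2,0,\{1,2,3\})$. Then there is $i\in\{1,2,3\}$ such that every biconnected set with $e\geq2$ and $A\cap\{1,2,3\}=\{i\}$ has $k=0$.
\end{lemma}
\begin{proof}
The set $Y_0$ is a tree of genus $0$ vertices. Let $P$ be the path in $Y_0$ between its two outgoing edges. Project the three markings to $P$, and let $i$ be a middle one. The edges of $Y_0$ outside $P$ are bridges, so they do not leave a set $Y$ as in the statement. Hence two edges of $P$, one on each side of $i$, leave $Y$. These two edges already disconnect the graph, so $Y$ is the part of $Y_0$ between them.
\end{proof}

\subsection{$V$-stability conditions}
A \emph{cell} is a set $\{m\}$ or $(m,m+1)$ with $m\in\ZZ$. We write $\cell{x}$ for the cell containing $x\in\RR$. Sums of sets are Minkowski sums. A sum of cells is an interval, and is a union of cells.

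\begin{definition}\label{vstab}
A \emph{$V$-stability condition} of characteristic $\chi\in\ZZ$ on a graph assigns a cell $c(Y)$ to each biconnected set $Y$, so that $c(Y^\cc)=\chi-c(Y)$ and
\[
\chi\in c(Y_1)+c(Y_2)+c(Y_3)
\]
for every partition of $V$ into three biconnected sets. It is \emph{general} if all its cells are open. It is \emph{classical} if it is induced by a \emph{polarisation}, that is, if there is $\psi\colon V\to\RR$ with $\psi(V)=\chi$ and $\psi(Y)\in c(Y)$ for all biconnected $Y$.
\end{definition}

This restates the definition of \cite{FPV24}: the integer attached there to $Y$ is $\sup c(Y)$, and $Y$ is degenerate exactly when $c(Y)$ is a point. The condition on a partition is equivalent to $c(Y_1\cup Y_2)\subseteq c(Y_1)+c(Y_2)$, and also to $c(Y_1)\subseteq c(Y_1\cup Y_2)-c(Y_2)$.

We need two elementary facts. The first is a version for cells of a result of Graham, Lin and Lin \cite{GLL}, and the second is the standard criterion for the existence of potentials.

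\begin{lemma}\label{linear}
Let $f(1),\dots,f(r)$ be cells with $f(a+b)\subseteq f(a)+f(b)$ for $a+b\leq r$. Then there is $t\in\RR$ with $kt\in f(k)$ for all $k$.
\end{lemma}
\begin{proof}
By Helly's theorem on the line, it is enough to show that the dilates $bf(a)$ and $af(b)$ meet. We use induction on $a+b$, and may assume $a<b$. By induction, $(b-a)f(a)$ meets $af(b-a)$, which is contained in $af(b)-af(a)$. So $(b-a)x=ay-ax'$ for some $x,x'\in f(a)$ and $y\in f(b)$. Then $ay=(b-a)x+ax'\in bf(a)$.
\end{proof}

\begin{lemma}\label{potential}
Consider finitely many constraints $z_x-z_y\in C$, each $C$ being a point or a bounded open interval. View them as edges of a multigraph, where reversing an edge replaces $C$ by $-C$.
\begin{enumerate}
\item[i.] The system is solvable if and only if $0$ lies in the sum of the sets $C$ along every cycle.
\item[ii.] It is solvable if there is one constraint for each pair, given by a cell, and the condition holds for cycles of length three.
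\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (i) is clearly necessary. If it holds, it persists when the open intervals are replaced by slightly smaller closed ones. With $\max C$ as edge lengths there is then no negative cycle, and distances to a fixed vertex give a solution. In (ii), the cell of a pair is contained in the sum of the cells along any path joining the pair, by induction on the length. So (i) applies.
\end{proof}

A \emph{theta graph} consists of two vertices $u,v$ joined by three internally disjoint paths.

\begin{proposition}\label{theta}
Every $V$-stability condition on a cycle, or on a theta graph with at most seven vertices, is classical.
\end{proposition}
\begin{proof}
On a cycle, the biconnected sets avoiding a fixed vertex are the arcs between two edges. The values of a polarisation on these arcs are differences of partial sums, so Lemma~\ref{potential}(ii) applies.

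For a theta graph, let $I,J,K$ be the edge sets of the three paths, ordered from $u$ to $v$, with $|I|\geq|J|\geq|K|$. There are at most eight edges. So either $K=\{0\}$, or $K=\{0,1\}$ and $|J|\leq3$. Up to complements, the biconnected sets are the segments between two edges of one path, and the sets $Y(i,j,l)\ni u$ cut out by $(i,j,l)\in I\times J\times K$.

Any real numbers $(w_x)_{x\in I\cup J}$ and $\delta$ determine a polarisation of characteristic $\chi$ with value $w_i-w_j+l\delta$ on $Y(i,j,l)$. Its values on the segments of $I$ and $J$ are differences of the $w_x$, and its value on the inner vertex of $K$, if there is one, is $\delta$. We must therefore solve a system
\begin{equation}\label{system}
w_x-w_y\in c(x,y)\quad(x\neq y\in I\cup J),\qquad w_i+\delta-w_j\in c'(i,j),\qquad \delta\in c_K.
\end{equation}
Here $c(i,j)=c(Y(i,j,0))$ and $c'(i,j)=c(Y(i,j,1))$, and the last two groups are absent if $|K|=1$. By Definition~\ref{vstab} and Lemma~\ref{potential}(ii), the first group has a solution $z$. This suffices if $|K|=1$. It also suffices if $c_K$ is a point, for then $c'(i,j)=c(i,j)+c_K$. After subtracting an integer at the inner vertex of $K$, we may thus assume $c_K=(0,1)$.

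Let $H$ be the group of increasing homeomorphisms of $\RR$ commuting with $x\mapsto x+1$. Its elements preserve $\cell{x-y}$. By Lemma~\ref{potential}(ii) again, the first group of constraints has a solution $z'$ when each $c(i,j)$ is replaced by $c'(i,j)$. The differences of $z$ and of $z'$ lie in the same cells within $I$, and also within $J$. Hence there are $F,G\in H$ with $F(z_i)=z'_i$ on $I$ and $G(z_j)=z'_j$ on $J$. Then $T=G^{-1}F$ satisfies
\begin{equation}\label{Tz}
T(z_i)-z_j\in c'(i,j).
\end{equation}
Since $c(i,j)\subseteq c'(i,j)-(0,1)$, the interval $z_j+c'(i,j)$ meets $(z_i,z_i+1)$. So, for small $\varepsilon>0$, \eqref{Tz} remains true if we replace $T(x)$ by $\max(x+\varepsilon,\min(T(x),x+1-\varepsilon))$. We may therefore assume $T(x)-x\in(0,1)$ for all $x$.

Fix $\delta$ and apply Lemma~\ref{potential}(i) to \eqref{system}. Each cycle gives a condition $q\delta\in C$. Here $C$ is a sum of cells, and $q$ is the number of $c'$-edges traversed from $I$ to $J$ minus the number traversed backwards. Orient the cycle so that $q\geq0$. It then visits at least $q$ elements of $J$, so $q\leq3$. Applying suitable powers of $T$ to \eqref{Tz} and to $z_x-z_y\in c(x,y)$, and summing along the cycle, we get
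\[
T^q(z_x)-z_x\in C\quad\text{for every vertex $x$ of the cycle.}
\]
Choose $j\in J$ such that $T^2(z_j)-z_j$ is a median of these at most three numbers. We claim that $T^q(z_j)-z_j\in C$ for every cycle. For $q\leq1$ this holds because the cell of $T^q(x)-x$ does not depend on $x$. For $q=2$ it holds because $C$ is an interval, and for $q=3$ because the cycle visits $j$.

The cells $f(q)=\cell{T^q(z_j)-z_j}$ satisfy the hypothesis of Lemma~\ref{linear}. So there is $\delta$ with $q\delta\in f(q)$ for $q=1,2,3$. It lies in $(0,1)$ and satisfies all the cycle conditions.
\end{proof}

\subsection{Universal stability conditions}

\begin{definition}
A \emph{universal stability condition} of type $(g,n)$ and characteristic $\chi$ assigns a cell $c(e,k,A)$ to each type, so that on every stable graph $\Gamma$ one obtains a $V$-stability condition $c_\Gamma$ of characteristic $\chi$. It is \emph{general} if all its cells are open.

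A \emph{uniform polarisation} is a tuple $\phi=(t,x_1,\dots,x_n)$ of real numbers with $Nt+\sum x_i=\chi$. We put $\phi(k,A)=kt+\sum_{i\in A}x_i$, and regard $\phi$ as a polarisation on every stable graph. We say that $c$ is
\begin{itemize}
\item \emph{classical} if there is a uniform $\phi$ with $\phi(k,A)\in c(e,k,A)$ whenever $e\geq2$;
\item \emph{semi-classical} if every $c_\Gamma$ is induced by a polarisation that takes equal values on biconnected sets of equal type;
\item \emph{fibrewise classical} if every $c_\Gamma$ is classical.
\end{itemize}
\end{definition}

These properties are preserved when we replace $c$ by $-c$, or add to it an integral uniform polarisation. We refer to these operations as \emph{normalising}. In particular, the value of $\chi$ is immaterial when $n\geq1$.

\begin{lemma}\label{reduction}
If $c_\Gamma$ is classical for all trivalent $\Gamma$, then $c$ is fibrewise classical.
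\end{lemma}
\begin{proof}
Suppose that $\Gamma$ is the union of connected subgraphs $\Gamma_1,\Gamma_2$ with just one vertex in common. Its biconnected sets are the preimages of those of the stable graphs $\Gamma/\Gamma_1$ and $\Gamma/\Gamma_2$. Any two polarisations of characteristic $\chi$ on these are the pushforwards of a single one on $\Gamma$. Graphs with at most two vertices pose no problem, so by induction we may assume that $\Gamma$ has no bridges.

Such a graph is a contraction of a trivalent one. Indeed, first replace vertex genera by loops. If a vertex has at least four half-edges, markings included, choose a cycle through it. Split the vertex into two stable vertices so as to separate the two half-edges of that cycle. This creates no bridge, and we repeat. Finally, polarisations push forward along contractions.
\end{proof}

For the rest of Section~\ref{sec2} we assume $g\geq2$ and $n\geq1$. The types with $e=1$ occur in no partition into three biconnected sets, and in no trivalent graph. Their cells can be chosen freely in complementary pairs, and we shall not specify them. The other types form the set
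\[
\D=\{(e,k,A):\ e\equiv k \bmod 2,\ \ 2\leq e\leq\min(k,N-k)+2,\ \ (k,A)\neq(0,\emptyset),(N,[n])\},
\]
with complement $(e,k,A)^\cc=(e,N-k,A^\cc)$. Three elements of $\D$ come from a partition into biconnected sets exactly when the $k_i$ add up to $N$, the $A_i$ partition $[n]$, and the $e_i$ satisfy the strict triangle inequalities \cite[Lemma~2.6]{Fav}. We then call them a \emph{triangle}. In particular,
\begin{equation}\label{step}
c(e',k',A)\subseteq c(e,k,A)+c(|e-e'|+2,\,k'-k,\,\emptyset)\qquad\text{if }k<k'\text{ and }|e-e'|\leq k'-k.
\end{equation}

\begin{lemma}\label{addmarking}
If some $c$ of type $(g,n)$ is not fibrewise classical, then the same holds for some $c^+$ of type $(g,n+1)$, which is general if $c$ is.
\end{lemma}
\begin{proof}
Let $c^+(2,0,\{n+1\})$ be $(0,1)$ if $c$ is general, and $\{0\}$ otherwise. This determines $c^+$ on the complementary type. On all other types put $c^+(e,k,A)=c(e,k,A\cap[n])$. Forgetting $n+1$ turns a triangle into a triangle, unless one member is $(2,0,\{n+1\})$. In that case the other two become complementary, and the triangle condition is clear. Placing the new marking at any vertex of a graph $\Gamma$ does not change $c_\Gamma$.
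\end{proof}

The next lemma produces all our examples.

\begin{lemma}\label{construct}
Let $\chi=2$.
\begin{enumerate}
\item[i.] Let $\mathcal W\subseteq\D$. Suppose that any two members $(e,k,A)$, $(e',k',A')$ of $\mathcal W$, possibly equal, satisfy
\begin{equation}\label{intersecting}
A\cap A'\neq\emptyset\qquad\text{or}\qquad k+k'+|e-e'|>N.
\end{equation}
Then there is a general universal stability condition equal to $(1,2)$ on $\mathcal W$.
\item[ii.] Let $\phi$ be a uniform polarisation with positive entries. In the assignment $(e,k,A)\mapsto\cell{\phi(k,A)}$, change any of the values $\{1\}$ to $(0,1)$ or $(1,2)$, compatibly with complements. The result is a universal stability condition.
\end{enumerate}
\end{lemma}
\begin{proof}
For cells contained in $(0,2)$, the triangle condition holds as soon as two of the three cells are $(0,1)$. This gives (ii), because the values of $\phi$ on a triangle are positive and add up to $2$.

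For (i), define a partial order by $(e,k,A)\preceq(e',k',A')$ if $A\subseteq A'$ and $|e-e'|\leq k'-k$. Taking complements reverses it. Condition \eqref{intersecting} says that $\tau\not\preceq\tau'^\cc$ for $\tau,\tau'\in\mathcal W$. Hence the upper set $\mathcal U$ generated by $\mathcal W$ contains no complementary pair. The set
\[
\mathcal U'=\mathcal U\cup\{\tau=(e,k,A):\ 1\in A,\ \tau^\cc\notin\mathcal U\}
\]
is an upper set containing exactly one member of each complementary pair. Put $c=(1,2)$ on $\mathcal U'$, and $c=(0,1)$ elsewhere. In a triangle, $|e_1-e_2|\leq e_3-2\leq k_3$, so $\tau_1\preceq\tau_2^\cc$. Thus at most one member of a triangle lies in $\mathcal U'$.
\end{proof}

We call $c$ \emph{flat} if its values on $\D$ do not depend on $e$, and then write them as $c(k,A)$. Classical conditions are flat. For $r\in\{3,4,5\}$, let $e_r(k)$ be the largest $e\leq r$ that occurs with $k$ in $\D$, and put
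\[c^r(k,A)=c(e_r(k),k,A).\]

\begin{lemma}\label{flat}
Let $c$ be a universal stability condition.
\begin{enumerate}
\item[i.] If $2k\leq N$, then $c(e,k,\emptyset)$ does not depend on $e$.
\item[ii.] Each of $c^3,c^4,c^5$ is a flat universal stability condition.
\item[iii.] If $c$ is flat and $n\leq2$, then $c$ is classical.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $c(2,2k,\emptyset)\subseteq c(e,k,\emptyset)+c(e,k,\emptyset)$, and distinct cells have disjoint doubles.

(ii) Note that $e_r(k)=e_r(N-k)$. Let $k_1+k_2+k_3=N$. If some $k_i=0$, the numbers $e_r(k_i)$ have the form $2,e,e$. Otherwise they all lie in $\{2,3\}$, or all lie in $\{3,4,5\}$. In each case the strict triangle inequalities hold.

(iii) Lemma~\ref{linear} gives $t$ with $kt\in c(k,\emptyset)$ for $1\leq k\leq N$. If $n=1$, put $x_1=\chi-Nt$. If $n=2$, the intervals $c(k,\{1\})-kt$ meet pairwise, because
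\[(k'-k)t\in c(k'-k,\emptyset)\subseteq c(k',\{1\})-c(k,\{1\})\qquad(k<k').\]
Take $x_1$ in their intersection, and $x_2=\chi-Nt-x_1$.
\end{proof}

\begin{lemma}\label{crossing}
Let $n\leq2$. Let $c',c''$ be flat conditions of the same characteristic that differ exactly at one pair $(k,A)$ and at its complement, where $1\in A$ and $2\leq k\leq N-2$. Assume that they are general or that $n=1$. Then there is a uniform $\phi$ with the following properties. The number $m=\phi(k,A)$ is an integer, and $c'(k,A),c''(k,A)\subseteq(m-1,m+1)$. At each pair where $c'$ and $c''$ agree, their common cell is open and contains the value of $\phi$.
\end{lemma}
\begin{proof}
The two distinct cells lie in $c'(k-1,A)+c'(1,\emptyset)$, which must therefore have the form $(m-1,m+1)$. By Lemma~\ref{flat}(iii), $c'$ and $c''$ are induced by uniform polarisations. The segment joining these contains a point $\phi$ with $\phi(k,A)=m$, and all the common constraints hold along the segment. If $n=1$, no value is constant along the segment, so the common cells are open.
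\end{proof}

\subsection{Cycles near a marked vertex}
On a trivalent graph, the dependence of $c$ on $e$ distinguishes cyclic sets from acyclic ones. We now show that, for small sets, a non-uniform polarisation can make the same distinction.

\begin{lemma}\label{three}
Let $p$ be a vertex of valence two, with distinct neighbours $u,v$, in a loopless graph with valences at most three. There is $\eta\colon V\to\RR$ such that, on connected sets $Y\ni p$ with three vertices, $\eta(Y)=1$ if $Y$ is cyclic and $\eta(Y)=0$ otherwise.
\end{lemma}
\begin{proof}
If $u\in Y$ and $v\notin Y$, then $Y$ is cyclic exactly when $u$ lies on a double edge, and symmetrically. So the required value depends only on $Y\cap\{p,u,v\}$. The three possible intersections have linearly independent indicator functions.
\end{proof}

\begin{corollary}\label{threecor}
Let $\Gamma$ be trivalent with $g\geq3$, and let $\alpha,\beta\in\RR$. There is $\eta$ with $\eta(V)=0$ and $\eta(o_i)=0$ for $i\geq2$, which equals $\alpha$ on sets of type $(2,2,A)$ and $\beta$ on sets of type $(4,2,A)$, whenever $1\in A$.
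\end{corollary}
\begin{proof}
Suppressing the vertices $o_i$ with $i\geq2$, we may assume $n=1$. Let $\eta_0$ be given by Lemma~\ref{three} at $o$. Take $(\alpha-\beta)\eta_0+\beta\one_o+\lambda(\one_V-3\cdot\one_o)$, with $\lambda$ chosen to make the total zero.
\end{proof}

\begin{lemma}\label{four}
Let $\Gamma$ be trivalent with at least eight vertices. Suppose that no cyclic connected set with three vertices contains $o$. Then there is $\eta$ with $\eta(V)=0$ such that, on connected sets $Y\ni o$ with four vertices, $\eta(Y)>0$ if $Y$ is cyclic and $\eta(Y)<0$ otherwise.
\end{lemma}
\begin{proof}
In this proof, cyclic and acyclic sets are understood to be connected, to have four vertices and to contain $o$. The condition $\eta(V)=0$ can be arranged by adding a multiple of $\one_V-4\cdot\one_o$. So if $\eta$ does not exist, Gordan's theorem of the alternative gives a relation
\begin{equation}\label{gordan}
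\sum_{C\in\mathcal C}\lambda_C\one_C=\sum_{B\in\mathcal B}\mu_B\one_B
\end{equation}
with positive coefficients, where $\mathcal C$ and $\mathcal B$ are nonempty families of cyclic and acyclic sets respectively. The two families have the same union $U$.

Let $u,v$ be the neighbours of $o$. They are not adjacent, and lie on no double edge. Let $S$ be the set of their neighbours other than $o$. A cyclic set is either a square $\{o,u,v,w\}$, or consists of $o$, one of $u,v$, and two further vertices. These two either form a $3$-cycle with that vertex or are joined by a double edge.

\emph{Case 1: $u,v$ have two common neighbours.} By \eqref{twoedges} these are not adjacent. The cyclic sets are then exactly those containing $u$ and $v$. Pairing \eqref{gordan} with $\one_u+\one_v-\frac32\one_o$ gives a contradiction.

\emph{Case 2: $u,v$ have one common neighbour $w\in S$.} Let $Q=\{o,u,v,w\}$. Let $u_1,v_1$ be the remaining neighbours of $u,v$, when they exist.

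Suppose first that $w$ is adjacent to $u_1$; the case of $v_1$ is symmetric. The cyclic sets are the two sets containing $u$ and $w$, and $\{o,v,v_1,z\}$ if $v_1z$ is a double edge. No acyclic set contains $z$, for otherwise $z$ is adjacent to $u_1$ and $\Gamma$ has seven vertices. Pairing \eqref{gordan} with $\one_u+\one_w+2\cdot\one_z-\frac32\one_o$ gives a contradiction; the term $\one_z$ is omitted if there is no $z$.

Otherwise every cyclic set other than $Q$ contains a double edge. Suppose that $\{o,u,u_1,z\}\in\mathcal C$, with $u_1z$ double. By \eqref{twoedges} for $Q\cup\{u_1,z\}$, the vertex $z$ has no neighbour in $Q$. So a member of $\mathcal B$ containing $z$ must be the path $\{o,v,v_1,z\}$. Then $v_1$ lies on no double edge, hence in no cyclic set, although $v_1\in U$. This is impossible, and by symmetry $\mathcal C=\{Q\}$. But then $U=Q$ contains no acyclic set.

\emph{Case 3: $u,v$ have no common neighbour in $S$.} Pairing \eqref{gordan} with $\one_u+\one_v-\one_o$ shows that no member of $\mathcal B$ contains both $u$ and $v$. Each $s\in U\setminus\{o,u,v\}$ lies in a member of $\mathcal C$ and in some $B\in\mathcal B$. It is therefore of one of three kinds.
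\begin{enumerate}
\item[(a)] It lies on a $3$-cycle through $u$ or $v$. Then $B$ contains its third neighbour.
\item[(b)] It lies on a double edge and is in $S$, say adjacent to $u$. Then $B$ consists of $u$ and its three neighbours.
\item[(c)] It is not in $S$, and is joined to $S$ by a double edge. Then $B$ contains its other neighbour, which is in $S$ and must be of kind (a).
\end{enumerate}
It follows that all neighbours of the vertices of $U\setminus\{o\}$ lie in $U$. By \eqref{twoedges}, $U=V$.

Since $|V|\geq8$, some vertex is of kind (c), so kinds (a) and (b) occur too. Up to symmetry, $\Gamma$ must be the following graph: $vv_1v_2$ is a $3$-cycle, $u$ is adjacent to $u_1,u_2$, and for $i=1,2$ there are a double edge $u_iz_i$ and an edge $z_iv_i$. Put
\[\eta(o)=\eta(v)=0,\quad \eta(u)=7,\quad \eta(u_i)=-4,\quad \eta(z_i)=-2,\quad \eta(v_i)=1.\]
This is positive on the cyclic sets $\{o,u,u_i,z_i\}$ and $\{o,v,v_1,v_2\}$. It is negative on $\{o,u,u_1,u_2\}$ and $\{o,v,v_i,z_i\}$, the only possible members of $\mathcal B$. This contradicts \eqref{gordan}.
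\end{proof}

\begin{proposition}\label{game}
Let $\Gamma$ be trivalent of type $(5,1)$ or $(4,2)$. In the second case fix $j\in\{0,1,2,3\}$. Say that a biconnected set $Y\ni o$ \emph{wins} if it is cyclic, or if
\[
k(Y)\geq4\quad\text{in type }(5,1),\qquad\qquad o_2\in Y\text{ and }k(Y)\geq j\quad\text{in type }(4,2).
\]
Say that a biconnected set not containing $o$ wins if its complement does not. Then there is $w\colon V\to\RR_{>0}$ with $w(Y)>w(Y^\cc)$ for all winning $Y$.
\end{proposition}
\begin{proof}
Suppose first that Lemma~\ref{four} applies. We choose a uniform $\phi$ with $\chi=2$. In type $(5,1)$, take $\phi=(\frac15,\frac25)$. In type $(4,2)$, take $\phi=(t,1-3t,1-3t)$, with $t=\frac14$ if $j=3$ and $\frac1{7-j}<t<\frac1{6-j}$ otherwise. A set $Y\ni o$ wins if $\phi(Y)>1$, and does not win if $\phi(Y)<1$. If $\phi(Y)=1$, then $|Y|=4$, and $Y$ wins exactly when it is cyclic. So $w=\phi+\varepsilon\eta$ works for small $\varepsilon>0$.

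Otherwise there is a cyclic connected set $Z=\{o,b,b'\}$. By \eqref{twoedges}, $b$ and $b'$ are unmarked and exactly two edges leave $Z$. Either $ob$ is an edge and $bb'$ is a double edge, or $Z$ is a $3$-cycle. Put $a=o$ in the first case and $a=b$ in the second. The two outgoing edges are $ap$ and $b'p'$, with $p\neq p'$ in $R=V\setminus Z$.

We take $w(a)=M+s$ and $w(b')=M$, with $M$ very large. A biconnected set containing $a$ and $b'$ either contains $Z$ or is the complement of the third vertex of $Z$. In both cases it wins, as required. It remains to consider the biconnected sets $X$ with $a\in X$ and $b'\notin X$. For these, $w(X)-w(X^\cc)$ has the sign of $w(X\setminus\{a\})-\theta$, where the threshold $\theta$ can be prescribed by the choice of $s$.

The set $X'=X\cap R$ is empty, or is connected and contains $p$. It is cyclic if and only if $X$ is. Let $k'$ be its number of unmarked vertices. Consider the first unmarked vertex of $R$ reached through $p$. Put $\kappa=2$ if it lies on a cycle with only two unmarked vertices, and $\kappa=3$ otherwise. Define $\kappa'$ from $p'$ in the same way. If $k'\leq2$, then
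\begin{equation}\label{kappa}
X'\text{ is cyclic}\iff k'\geq\kappa.
\end{equation}
Here we use that a marked vertex with both neighbours in $X$ belongs to $X$, since $X^\cc$ is connected and contains $b'$. In type $(4,2)$, \eqref{kappa} also holds for $k'\geq3$, because then $X\cup\{b\}$ is biconnected with $2k>N$. Unless stated otherwise, the unmarked vertices of $R$ get weight $1$.

\emph{The case $a=o$.} Put $w(b)=\frac12$. Let $\beta=1$ if $b\in X$, and $\beta=0$ otherwise.

In type $(5,1)$ with $\kappa=2$, $X$ wins if and only if $k'\geq2$, and we take $\theta=\frac74$. If $\kappa=3$, then $X$ wins if and only if $k'+\beta\geq4$, or $k'=3$ and $X'$ is cyclic. Apply Lemma~\ref{three} to $R$ at $p$. Take $\theta=3$, and $w=\one_R+\varepsilon(2\eta-\one_p)$ on $R$.

In type $(4,2)$, $X$ wins if and only if $k'\geq\kappa$, or $o_2\in X$ and $k'+\beta\geq j$. Take $\theta=\kappa-\frac14$. Take $w(o_2)=\kappa-j+\frac12$ if $j\leq\kappa$, and $w(o_2)=\frac18$ if $j>\kappa$.

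\emph{The case $a=b$.} In type $(5,1)$ we have $|R|=6$. If $o\in X$, then $X$ wins if and only if $k'\geq\kappa$. If $o\notin X$, the same rule for $X^\cc$ shows that $X$ wins if and only if $k'\geq7-\kappa'$. Take $\theta=\frac{13}2-\kappa'$ and $w(o)=7-\kappa-\kappa'$.

In type $(4,2)$, take $s=0$ and
\[w(o)=\tfrac72-j+\varepsilon,\qquad w(o_2)=\tfrac72-j-\varepsilon,\]
where $\varepsilon$ is small, positive if $\kappa=2$ and negative if $\kappa=3$. If $k'=2$, then $X$ and $X^\cc$ have the same $e$ and $k$, so they are both cyclic or both acyclic. Suppose that $X$ contains exactly one marking. Then the side with more unmarked vertices wins. In case of a tie, the side containing $o$ wins exactly when $\kappa=2$. Suppose instead that one side contains both markings. Then that side wins exactly when it has at least $j-1$ unmarked vertices in $R$. In both situations the winning side is the heavier one.
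\end{proof}

\begin{corollary}\label{fourcor}
Let $\Gamma$ be trivalent of type $(5,1)$ or $(4,2)$. There is $\eta$ with $\eta(V)=0$ such that, on biconnected sets $Y\ni o$ with four vertices, $\eta(Y)>0$ if $Y$ is cyclic and $\eta(Y)<0$ otherwise.
\end{corollary}
\begin{proof}
Take $w$ from Proposition~\ref{game}, with $j=3$, and rescale it to have total $2$. Subtract the uniform polarisation $(\frac15,\frac25)$, respectively $(\frac14,\frac14,\frac14)$.
\end{proof}

\section{Compactified universal Jacobians}\label{sec3}

\subsection{Correspondence with stability conditions}
A \emph{compactified universal Jacobian} of type $(g,n)$ and degree $d$ is an open substack of the stack of rank one torsion-free sheaves of Euler characteristic $\chi=d+1-g$ on the universal curve, which has a relative good moduli space that is proper over $\Mbargn$. It is \emph{fine} if this space is its $\mathbb G_m$-rigidification.

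For a nodal curve $X$ and a $V$-stability condition $c$ on its dual graph, put
\[
\Jb_X(c)=\{I:\ \chi(I)=\chi,\ \ \chi(I_Y)\geq\sup c(Y)\text{ for all biconnected }Y\},
\]
where $I_Y$ is the torsion-free restriction of $I$ to the subcurve $Y$. The classical compactified Jacobians of $X$ are those with $c$ classical. We rely on the following known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[i.] The substack $\Jb_X(c)$ determines $c$ \textup{(see \cite[Introduction]{FPV24})}.
\item[ii.] Compactified universal Jacobians correspond bijectively to universal stability conditions $c$, the fibre over a curve $X$ with dual graph $\Gamma$ being $\Jb_X(c_\Gamma)$. The fine ones correspond to the general conditions \textup{(\cite[Theorem~A]{Fav}, \cite[Theorem~A]{FPV26})}.
\item[iii.] A polarisation on the universal curve is given by a uniform polarisation on the types with $e\geq2$, together with arbitrary values on the types with $e=1$ that add up to $\chi$ on complementary types. Thus classical compactified universal Jacobians correspond to classical conditions \textup{(\cite{KP}, \cite[Section~4]{FPV26})}.
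\item[iv.] If $g=0$, or $n=0$, or $2g+n\leq7$, all compactified universal Jacobians are classical. Otherwise there are non-classical fine ones \textup{(\cite{PT22}, \cite[Theorem~3.9]{Fav}, \cite{FPV26})}.
\end{enumerate}
\end{theorem}

By (i) and (ii), the two meanings of ``fibrewise classical'' agree. Our semi-classical general conditions are those of \cite[Definition~2.19]{Fav}. Indeed, two biconnected sets have the same type exactly when they are the preimages of one biconnected set under two morphisms of stable graphs. Moreover, the polarisations of \cite{Fav} differ from ours only by the term $k(Y)/2$.

\subsection{Non-classical fibres}
Suppose that a stable graph $\Gamma$ has $2r$ biconnected sets that cover each vertex exactly $r$ times, and whose types satisfy \eqref{intersecting}. Lemma~\ref{construct}(i) then gives a general $c$ for which $c_\Gamma$ is not classical. Indeed, a polarisation inducing $c_\Gamma$ would exceed $1$ on each of the sets, while these $2r$ values add up to $r\chi=2r$. This is the usual obstruction to a simple game being weighted \cite{TZ}.

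\begin{example}\label{extheta}
Consider the theta graph with paths $u,p_i,q_i,v$, for $i\in\ZZ/3$, which is the graph of \cite[Example~3.10]{Fav}. As in that example, we use six biconnected sets that cover every vertex three times:
\[
Y_i=\{u,p_i,q_i,p_{i+1}\},\qquad Y_i'=\{v,p_i,q_i,q_{i+1}\}.
\]
All vertices have genus $0$. For type $(2,6)$, mark all the $p_i$ and $q_i$. Any two of the sets then share a marking.

For type $(3,4)$, double the edge $p_1q_1$, and mark $p_2,q_2,p_3,q_3$ by $1,2,3,4$. For type $(4,3)$, double both $p_1q_1$ and $up_3$, and mark $p_2,q_2,q_3$ by $1,2,3$. The types $(e,k,A)$ are
\[
\begin{array}{c|cccccc}
(g,n)&Y_1&Y_2&Y_3&Y_1'&Y_2'&Y_3'\\ \hline
(3,4)&(3,3,1)&(3,1,123)&(4,2,34)&(3,3,2)&(3,1,124)&(4,2,34)\\
(4,3)&(4,4,1)&(3,3,12)&(4,4,3)&(3,3,2)&(3,1,123)&(5,3,3)
\end{array}
\]
where $A$ is written as a string. For two entries of a row with disjoint markings, $k+k'+|e-e'|$ equals $6$ in the first row, where $N=4$, and $8$ in the second, where $N=6$. So \eqref{intersecting} holds, and we obtain fine examples with a non-classical fibre in types $(2,6)$, $(3,4)$ and $(4,3)$.
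\end{example}

\begin{example}\label{exhigh}
Let $(g,n)=(5,2)$, or let $g\geq6$ and $n=1$. Join each of two vertices $x,y$ to each of four vertices $a_1,\dots,a_4$, and add the edges $a_1a_2$ and $a_3a_4$. Give $y$ genus $g-5$, and the other vertices genus $0$. Put the marking $1$ on $x$, and the marking $2$, if present, on $y$. The sets
\[
\{x,a_1,a_2\},\quad\{x,a_3,a_4\},\quad\{y,a_1,a_3\},\quad\{y,a_2,a_4\}
\]
cover every vertex twice. The first two have type $(4,4,\{1\})$, and the last two have type $(6,N-4,[n]\setminus\{1\})$. For these two types $k+k'+|e-e'|=N+2$. The second type satisfies \eqref{intersecting} with itself because $n=2$ or $2(N-4)>N$. So we again obtain a fine example with a non-classical fibre.
\end{example}

\begin{example}\label{exnonfine}
Take two $3$-cycles $a_1a_2a_3$ and $b_1b_2b_3$, joined by the paths $a_1,o,b_1$ and $a_2,y,b_2$ and by the edge $a_3b_3$. Put the marking $1$ on $o$. For type $(4,2)$, put the marking $2$ on $y$, and let $\phi=(\frac14,\frac14,\frac14)$. For type $(5,1)$, give $y$ genus $1$, and let $\phi=(\frac15,\frac25)$.

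In both cases $\phi(3,\{1\})=1$. Using Lemma~\ref{construct}(ii), set $c(3,3,\{1\})=(1,2)$ and keep $c(5,3,\{1\})=\{1\}$. Every polarisation $\psi$ satisfies
\[
\psi(\{o,a_1,a_2,a_3\})+\psi(\{o,a_1,b_1,b_3\})=\psi(\{o,a_1,a_2,b_1\})+\psi(\{o,a_1,a_3,b_3\}).
\]
All four sets are biconnected. The first has type $(3,3,\{1\})$, and the other three have type $(5,3,\{1\})$. Hence $c$ is not classical on this graph.
\end{example}

\subsection{Classical fibres}
We now show that these examples are minimal. By Lemma~\ref{reduction}, it is enough to find a polarisation on each trivalent graph $\Gamma$. Throughout, $\varepsilon>0$ is small.

\begin{lemma}\label{flat33}
Let $c$ be flat of type $(3,3)$, and let $\Gamma$ be trivalent. Then $c_\Gamma$ is induced by a uniform polarisation.
\end{lemma}
\begin{proof}
Here $N=4$. Write $f(k)=c(k,\emptyset)$ and $f_i(k)=c(k,\{i\})$. Up to complements these are all the values of $c$. Put
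\[
T=\{t:\ kt\in f(k)\text{ for }k=1,2,3,\ \text{ and }\ 4t\in f_i(4)-f_i(0)\text{ for }i=1,2,3\}.
\]
By Lemma~\ref{linear} there is $t_0$ with $kt_0\in f(k)$ for all $k\leq4$, and $t_0\in T$. So $T$ is a point or an open interval. For $t\in T$, the set $I_i(t)=\bigcap_{k=0}^4(f_i(k)-kt)$ is nonempty, as in the proof of Lemma~\ref{flat}(iii). For $\mathbf k=(k_1,k_2,k_3)\in\{0,\dots,4\}^3$, with sum $|\mathbf k|$, put
\[
S(t)=\sum_iI_i(t)+4t-\chi,\qquad S_{\mathbf k}(t)=\sum_if_i(k_i)-(|\mathbf k|-4)t-\chi.
\]
An inequality for a set will mean that inequality for all its elements. We make two observations, for $t\in T$.

(a) \emph{If $S(t)>0$, then $S_{\mathbf k}(t)>0$ for some $\mathbf k$, and likewise for $<0$.} Choose $k_i$ with $f_i(k_i)$ a point if possible, and otherwise so as to maximise $\inf f_i(k_i)-k_it$. Then $S_{\mathbf k}(t)$ and $S(t)$ have the same infimum, and are both points or both open. The other sign is symmetric.

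(b) \emph{If two entries of $\mathbf k$ have sum at most $4$, then $0\in S_{\mathbf k}(t)$.} Say $l=4-k_1-k_2\geq0$, and take $x\in I_3(t)$. Then $x+k_3t\in f_3(k_3)$, and $x+lt\in f_3(l)\subseteq\chi-f_1(k_1)-f_2(k_2)$.

Suppose that $\Gamma$ has a set of type $(2,0,\{1,2,3\})$, and that the marking given by Lemma~\ref{middle} is $2$. Then $f_2(k)$ occurs on $\Gamma$ only for $k=0$. Replace $I_2$ by $f_2(0)$ in the definition of $S$. Now (a) holds with $k_2=0$, so (b) gives $0\in S(t_0)$. This provides the required $x_1,x_2,x_3$.

If $\Gamma$ has no such set, then $f(4)$ does not occur on $\Gamma$, and it suffices to find $t\in T$ with $0\in S(t)$. Suppose there is none. The midpoint of $S(t)$ is continuous in $t$. So, after replacing $c$ by $-c$ if necessary, $S>0$ on $T$. By (b), if $S_{\mathbf k}(t)>0$ then any two entries of $\mathbf k$ have sum at least $5$. Consequently $|\mathbf k|\geq8$, all entries are positive, and some entry is at least $3$. In particular $S_{\mathbf k}$ stays positive as $t$ decreases. By (a), a single $\mathbf k$ therefore satisfies $S_{\mathbf k}>0$ on all of $T$. Choose it with $|\mathbf k|$ minimal.

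Let $\tau=\sup T$. We construct $\mathbf k'$ with
\begin{equation}\label{descent}
5\leq|\mathbf k'|<|\mathbf k|,\qquad S_{\mathbf k'}(t)>-4(\tau-t)\quad\text{for all }t\in T.
\end{equation}
If $\sup f(q)=q\tau$ for some $q\leq3$, subtract $q$ from an entry $k_i\geq3$. Then \eqref{descent} follows from $f_i(k_i-q)\subseteq f_i(k_i)-f(q)$. Otherwise $\sup(f_i(4)-f_i(0))=4\tau$ for some $i$, and we replace $k_i$ by $0$. Any $x\in I_i(t)$ lies in $f_i(k_i)-k_it$ and satisfies $f_i(0)\geq x+4t-4\tau$, which again gives \eqref{descent}.

Now \eqref{descent} implies $S_{\mathbf k'}>0$ on $T$. This is clear if $T=\{\tau\}$. If $T$ is open, we get $S_{\mathbf k'}(\tau)\geq0$ in the limit, and use $|\mathbf k'|>4$. This contradicts minimality.
\end{proof}

\begin{proposition}\label{propall}
Every universal stability condition of type $(2,5)$, $(3,3)$ or $(4,1)$ is fibrewise classical.
\end{proposition}
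\begin{proof}
In type $(2,5)$, $\Gamma$ is a theta graph with seven vertices, and Proposition~\ref{theta} applies.

In type $(3,3)$, $\Gamma$ is a subdivision of $K_4$, or of a square with two opposite edges doubled. In the first case every biconnected set with $k=2$ has $e=4$. So $c_\Gamma=c^4_\Gamma$, and Lemma~\ref{flat33} applies. In the second case one of the two pairs of parallel edges carries at most one marking. Delete an unsubdivided edge of that pair, to obtain a theta graph with seven vertices. This does not change the collection of biconnected sets. Indeed, a biconnected set containing both ends of the deleted edge either contains the parallel path or is the complement of its marked vertex. So Proposition~\ref{theta} applies.

In type $(4,1)$, Lemma~\ref{flat}(i) shows that only $c(e,2,\{1\})$ and its complement can depend on $e$. If they do not, $c$ is classical by Lemma~\ref{flat}(iii). Otherwise take $\phi$ and $m$ from Lemma~\ref{crossing} for $c^3,c^4$. Choose $\alpha,\beta\in\{-1,0,1\}$ with $m+\varepsilon\alpha\in c(2,2,\{1\})$ and $m+\varepsilon\beta\in c(4,2,\{1\})$. With $\eta$ from Corollary~\ref{threecor}, the polarisation $\phi+\varepsilon\eta$ induces $c_\Gamma$.
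\end{proof}

\begin{proposition}\label{prop51}
Every general universal stability condition of type $(5,1)$ is fibrewise classical.
\end{proposition}
\begin{proof}
By Lemma~\ref{flat}(i), up to complements only $c(e,2,\{1\})$ and $c(e,3,\{1\})$ can depend on $e$. If neither does, $c$ is classical. If only the first does, we argue as in type $(4,1)$. If only the second does, take $\phi$ from Lemma~\ref{crossing} for $c^4,c^5$, and $\eta$ from Corollary~\ref{fourcor}. Then one of $\phi\pm\varepsilon\eta$ induces $c_\Gamma$.

Suppose that both depend on $e$. Apply Lemma~\ref{crossing} to $c^3,c^4$ and to $c^4,c^5$, and let $t'$ and $t''$ be the first entries of the resulting polarisations. For $1\leq k\leq8$, we have $kt'\in\ZZ$ exactly when $k=6$, and $kt''\in\ZZ$ exactly when $k=5$. Both $8t'$ and $8t''$ lie in $c(2,8,\emptyset)$, so $|t'-t''|<\frac18$. We normalise so that $t'=\frac16$ and $\chi=2$. Then $t''=\frac15$.

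It follows that $c(e,k,\emptyset)$ is $(0,1)$ for $k\leq4$, and $(1,2)$ for $k\geq7$. Moreover,
\[c(3,5,\emptyset)=\cell{5t'}=(0,1),\qquad c(4,6,\emptyset)=\cell{6t''}=(1,2),\]
and therefore $c(5,5,\emptyset)=(1,2)$ and $c(2,6,\emptyset)=(0,1)$. Passing to complements, $c_\Gamma$ equals $(1,2)$ on the winning sets of Proposition~\ref{game}, and $(0,1)$ on the others. It is induced by $w$, rescaled to have total $2$.
\end{proof}

\begin{proposition}\label{prop42}
Every general universal stability condition of type $(4,2)$ is fibrewise classical.
\end{proposition}
\begin{proof}
Here $N=6$. The condition $c$ is determined by $\chi$ and the integers
\[f_k^e=\inf c(e,k,\emptyset),\qquad F_k^e=\inf c(e,k,\{1\}).\]
Only $f_4,F_2,F_3,F_4$ can depend on $e$, and we omit $e$ when it is irrelevant. We normalise so that $f_1=f_2=F_0=0$ and $\chi=2$. All the numerical deductions below use \eqref{step}, which reads
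\[
X_{k'}^{e'}-X_k^e-f_{k'-k}^{|e-e'|+2}\in\{0,1\}\qquad(X=f\text{ or }F,\quad k<k',\quad|e-e'|\leq k'-k).
\]
For instance, $f_3$, $f_4^e$ and $F_2^e$ lie in $\{0,1\}$, and
\begin{equation}\label{f4}
\text{if $f_4$ depends on $e$, then $f_3=0$ and $f_5=f_6=1$.}
\end{equation}

\emph{Case 1: $F_3^3=F_3^5$.} All four differences $F_4^{e'}-F_2^e$ lie in $\{0,1\}$, so $F_2$ and $F_4$ cannot both depend on $e$. Exchanging the markings before normalising, if necessary, we may assume that $F_4$ does not.

If neither $F_2$ nor $f_4$ depends on $e$, then $c$ is classical by Lemma~\ref{flat}(iii). If exactly one does, we argue as in type $(4,1)$, at the pair $(2,\{1\})$ or $(2,\{1,2\})$. Suppose that both do. Comparison with the two values of $F_2$ gives $F_1=0$ and $F_3=F_4=F_5=1$, so that $F_6\in\{1,2\}$. Since $F_6-F_2^e-f_4^e\in\{0,1\}$ for $e=2,4$, we must have $F_2^e+f_4^e=1$ for both $e$. In other words,
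\[c(e,2,\{1\})=c(e,2,\{1,2\}).\]
Thus $c$ agrees with $\phi=(\frac14,\frac12,0)$ wherever the value of $\phi$ is not an integer. Up to complements, the remaining pairs are $(2,\{1\})$, $(2,\{1,2\})$ and $(0,\{2\})$, and $c(2,0,\{2\})$ is $(0,1)$ or $(-1,0)$. So $c_\Gamma$ is induced by $\phi+\varepsilon\eta\pm\varepsilon^2(\one_{o_2}-\one_o)$, for a suitable $\eta$ from Corollary~\ref{threecor}.

\emph{Case 2: $F_3^3\neq F_3^5$.} If nothing else depends on $e$, we conclude by Lemma~\ref{crossing} for $c^4,c^5$ and Corollary~\ref{fourcor}. Assume otherwise. The two values of $F_3$ are $f_3$ and $f_3+1$, and comparison with them gives
\[
F_1=F_2^4=f_3,\qquad F_4^4=F_5=f_3+1,\qquad F_6=2f_3+1.
\]
If $f_3=1$, then $F_2^2=1$, $F_4^2=2$ and $f_4^2=f_4^4=1$, so nothing else depends on $e$. Hence $f_3=0$. The displayed values, and our normalisation, are now invariant under exchanging the markings. Also $F_2^2,F_4^2\in\{0,1\}$.

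Suppose that $F_2^2=0$ and $F_4^2=1$. Then $f_4$ depends on $e$. By \eqref{f4}, $c_\Gamma$ agrees with $\phi=(\frac14,\frac14,\frac14)$ except on sets with four vertices. Exchanging the markings interchanges the two values of $F_3$ and does not affect $f_4$. So we may assume that $c(3,3,\{1\})=c(2,2,\{1,2\})$. These are the two cyclic types of sets with four vertices containing $o$, and the two acyclic types have the other open cell in $(0,2)$. Hence one of $\phi\pm\varepsilon\eta$ induces $c_\Gamma$, with $\eta$ from Corollary~\ref{fourcor}.

In the remaining case we may assume, after exchanging the markings, that $F_2^2=1$. Then $F_3^3=F_4^2=1$ and $F_3^5=0$. Comparing $F_6$ with $F_2^2$ and with $F_0$ gives $f_4^2=0$ and $f_6\leq1$. Also $0\leq f_4^4\leq f_5\leq f_6$. So $c_\Gamma$ equals $(1,2)$ on the winning sets of Proposition~\ref{game} for $j=f_4^4+f_5+f_6$, and $(0,1)$ on the others. It is induced by $w$, rescaled to have total $2$.
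\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $g=0$ or $n=0$, all fibres are classical by Theorem~\ref{known}(iv). If $g=1$, the trivalent graphs are cycles, and the same conclusion follows from Lemma~\ref{reduction} and Proposition~\ref{theta}.

Let $g\geq2$ and $n\geq1$. If $2g+n\leq9$, all fibres are classical by Proposition~\ref{propall} and Lemma~\ref{addmarking}. If $2g+n\geq10$ and $(g,n)\neq(4,2),(5,1)$, Examples~\ref{extheta} and~\ref{exhigh} and Lemma~\ref{addmarking} give a fine compactified universal Jacobian with a non-classical fibre. For the two remaining pairs, Example~\ref{exnonfine} gives a non-fine one, and Propositions~\ref{prop51} and~\ref{prop42} show that there is no fine one.
\end{proof}

\subsection{Comparison with classical and semi-classical compactifications}

\begin{proposition}\label{semiflat}
Let $g\geq2$ and $n\geq1$. Every semi-classical condition is flat. In particular, it is classical if $n\leq2$.
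\end{proposition}
\begin{proof}
Let $(e,k,A)$ and $(e+2,k,A)$ lie in $\D$. Take a vertex $P$ of genus $(k-e)/2$ with markings $A$, a vertex $Q$ of genus $(N-k-e)/2$ with markings $A^\cc$, and unmarked vertices $a,b$ of genus $0$. Join $P$ to $Q$ by $e-2$ edges. Add double edges $Pa$ and $Qb$, and single edges $Pb$ and $Qa$. This is a stable graph of type $(g,n)$.

The sets $\{a\}$ and $\{b\}$ are biconnected of the same type. So a polarisation as in the definition of semi-classicality takes the same value on $\{P,a\}$ and $\{P,b\}$. These have types $(e,k,A)$ and $(e+2,k,A)$, which proves flatness. The last assertion follows from Lemma~\ref{flat}(iii).
\end{proof}

\begin{example}\label{exfibrewise}
For $g\geq4$ and $n=1$, let $\phi=(t,1-2t)$ with $t=1/(N-2)$. For $g\geq3$ and $n=2$, let $\phi=(t,1-2t,1-(N-2)t)$ with $t>0$ small and irrational. In both cases $\chi=2$, and $\phi$ takes an integer value only at $(2,\{1\})$ and its complement. Using Lemma~\ref{construct}(ii), set
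\[c(2,2,\{1\})=(0,1),\qquad c(4,2,\{1\})=(1,2).\]
This condition is general. It is not flat, so it is neither classical nor semi-classical. It is fibrewise classical, because on a trivalent graph it is induced by $\phi+\varepsilon\eta$, with $\eta$ from Corollary~\ref{threecor} for $(\alpha,\beta)=(-1,1)$. For $n=1$ this is the condition of \cite[Example~3.17]{Fav}.
\end{example}

\begin{example}\label{exsemi}
For $g\geq3$ and $n=3$, let $\phi=\frac1N(1,1,1,N-2)$, and consider the pairs
\[
\tau_0=(0,\{1,2,3\}),\quad\tau_1=(N-1,\{1\}),\quad\tau_2=(N-1,\{2\}),\quad\tau_3=(2,\{3\}).
\]
For $(g,n)=(2,4)$ (compare \cite[Example~3.12]{Fav}), let $\phi=(t,t,t,1-2t,1-2t)$ with $t\in(0,\frac12)$ irrational, and consider
\[
\tau_0=(0,\{1,2,3\}),\quad\tau_1=(1,\{1,4\}),\quad\tau_2=(1,\{2,4\}),\quad\tau_3=(2,\{3\}).
\]
In both cases $\chi=2$, and $\phi$ equals $1$ exactly on the $\tau_i$ and their complements. Lemma~\ref{construct}(ii) gives a general flat condition $c$ with $c(\tau_i)=(1,2)$ for all $i$.

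Regard the $\tau_i$ as linear forms in $(t,x_1,\dots,x_n)$. Their sum is twice the form $Nt+\sum x_i$, so $c$ is not classical. On the other hand, any three of them together with $Nt+\sum x_i$ are linearly independent. So if any one $\tau_i$ and its complement are omitted, the rest of $c$ is induced by a uniform polarisation close to $\phi$. By Lemma~\ref{middle}, no stable graph has biconnected sets with $e\geq2$ realising all four $\tau_i$. Hence, on each stable graph, $c$ agrees with a uniform polarisation on all sets with $e\geq2$. By Theorem~\ref{known}(iii), $c$ is semi-classical.

Both conclusions pass to the condition $c^+$ constructed in Lemma~\ref{addmarking}. It is not classical, since adding the new markings to $\tau_0$ and $\tau_1$ preserves the linear relation. On a given graph, take the uniform polarisation for the graph obtained by forgetting the last marking and stabilising, and move a small positive weight from $x_1$ to $x_{n+1}$. This agrees with $c^+$ on all sets with $e\geq2$. We thus have semi-classical, non-classical general conditions for $g\geq3$, $n\geq3$, and for $g=2$, $n\geq4$.
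\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The stated inequalities are necessary by Theorem~\ref{known}(iv) and Proposition~\ref{semiflat}.

For $g=1$ and $n\geq6$, non-classical fine examples exist by Theorem~\ref{known}(iv), and they are semi-classical by \cite[Theorem~B]{Fav}. For $g\geq2$, Example~\ref{exsemi} covers the whole range of Part~2. The only further pairs in the range of Part~1 are $(g,1)$ with $g\geq4$ and $(g,2)$ with $g\geq3$. These are covered by Example~\ref{exfibrewise}.
\end{proof}

\end{document}
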